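# Rotating horizons from D4-branes and M5-branes wrapped on a spindle and a Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rotating, dyonic, supersymmetric $AdS_2\times\Sigma\times\Sigma_{\mathfrak g}$ solutions from D4-branes, where $\Sigma$ is a spindle or a sphere, for every twist on the Riemann surface $\Sigma_{\mathfrak g}$, $\mathfrak g\neq1$, that admits an $AdS_4$ vacuum. Rotation was previously known only in subtruncations without a hypermultiplet. We reduce the problem to one second-order equation, give a necessary and sufficient condition for a regular solution, and prove that the solution is unique. The same theorem yields rotating horizons for M5-branes on $\Sigma_{\mathfrak g}$. We show that the entropy of every solution is a critical value of the entropy function built from gravitational blocks.

## 1 Introduction

Branes can be wrapped supersymmetrically on a spindle, $\Sigma=\mathbb{WCP}^1_{[n_1,n_2]}$, [1], through either a twist or an anti-twist, [2]. For M2-branes, the resulting $AdS_2$ horizons can also rotate and carry electric charge, [3, 4].

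D4-branes on the product $\Sigma\times\Sigma_{\mathfrak g}$ were studied in [5, 6]. Multi-charged solutions for D4-branes and M5-branes were obtained by Suh, [7]. The D4-brane solutions of [7] are static and require the flux parameter on $\Sigma_{\mathfrak g}$ to be $\mathtt z=1$. Their entropy function was left unextremized.

For general $\mathtt z$, the reduction on $\Sigma_{\mathfrak g}$ contains a hypermultiplet which makes one vector massive, [8, 9]. Static solutions of these theories were found numerically by Hristov and Suh for D4-branes, [10], and by Amariti et al. for M5-branes, [11], using the pole analysis of [12]. See [13] for recent work on static spindles with hyperscalars, and [14, 15] for other four-dimensional orbifolds.

Rotating horizons are well understood when there are no hypermultiplets. They are then written in terms of the quartic invariant of special geometry, [16, 17, 18]. These solutions reach the wrapped brane systems only through subtruncations, such as the $T^3$ model and minimal supergravity, [8, 19]. Gravitational blocks predict an entropy for the general twist, [8, 20]. To our knowledge, however, no rotating supersymmetric spindle horizon with a running hypermultiplet has been constructed, even numerically.

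In this work we construct such horizons. First, we extend the use of the quartic invariant in [16, 17, 18] to theories with a massive vector, where a single ordinary differential equation remains. Second, we solve its boundary value problem. The main observation is that the Gauss law of the massive vector makes this problem convex even in the presence of rotation. Third, we obtain for each admissible $\mathtt z$ two-parameter families of rotating D4-brane horizons with quantized fluxes, on the sphere and on infinitely many spindles. Finally, we derive the extremization principle for the entropy.

Section 2 contains the general construction. Sections 3 and 4 apply it to D4-branes and M5-branes. Section 5 treats gravitational blocks, and section 6 concludes. Supersymmetry is verified in appendix A, and the existence theorem is proved in appendix B.

## 2 Rotating $AdS_2\times\Sigma$ solutions with a hypermultiplet

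### 2.1 $\mathcal N=2$ gauged supergravity in four dimensions

We consider $\mathcal N=2$ supergravity, [22], with vector multiplets whose scalars $z^i$ span a symmetric special Kähler manifold with quartic invariant $I_4$. It is coupled to the universal hypermultiplet, of which we keep the dilaton $v=\frac12e^{2\phi}>0$ and the axion $\sigma$.

Symplectic vectors are paired by $\langle A,B\rangle=A_IB^I-A^IB_I$. The section $\mathcal V=(L^I;\mathcal N_{IJ}L^J)$ satisfies $\langle\mathcal V,\bar{\mathcal V}\rangle=-i$, and we write $W_A=\langle A,\mathcal V\rangle$. The gauging is given by two independent electric vectors, $\xi=(0;\xi_I)$ and $\zeta=(0;\zeta_I)$. We define

$$P=\xi+v\zeta,\qquad W=W_P,\qquad D\sigma=d\sigma-\zeta_IA^I,\qquad G_I=\mathrm{Re}\,\mathcal N_{IJ}F^J-\mathrm{Im}\,\mathcal N_{IJ}*F^J .$$

The action is $\frac1{8\pi G_N}\int\mathcal L$, with

$$\mathcal L=\Big(\tfrac12R-V\Big)*1-g_{i\bar k}\,dz^i\wedge*d\bar z^{k}-\frac{dv\wedge*dv}{4v^2}-v^2D\sigma\wedge*D\sigma-\tfrac12F^I\wedge G_I,\tag{2.1}$$

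where $V=|DW|^2+4v^2|W_\zeta|^2-3|W|^2$.

We use the standard attractor map. A point $z$ and a number $Z\neq0$ define real vectors $H$ and $\tilde H$ by

$$\tilde H-iH=2\bar Z\,\mathcal V.\tag{2.2}$$

Then $\langle H,\mathcal V\rangle=Z$ and $\langle H,D_i\mathcal V\rangle=0$. The vectors $H$ fill a connected component $\mathcal C$ of $\{I_4>0\}$. On $\mathcal C$ both $z$ and $\tilde H$ are analytic functions of $H$, and $\lambda\equiv|Z|^2=\sqrt{I_4(H)}$, [23].

Differentiating the two pairings along $\delta H=A$ gives

$$DZ=W_A,\qquad Z\,g_{i\bar k}\,\delta\bar z^{k}=-D_iW_A,\qquad \partial_A\lambda=2\,\mathrm{Re}(\bar ZW_A)=\langle A,\tilde H\rangle.\tag{2.3}$$

A second derivative gives

$$\partial_A\partial_B\lambda=2\,\mathrm{Re}\big(W_A\bar W_B-g^{i\bar k}D_iW_A\,D_{\bar k}\bar W_B\big).\tag{2.4}$$

### 2.2 Local solutions

Choose a constant vector $C=(p^I;C_I)$ and real constants $c$, $\ell_0$ such that

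$$\zeta_Ip^I=0,\qquad c^2+j^2=1,\qquad j\equiv\xi_Ip^I .\tag{2.5}$$

On the $(y,w)$ plane we define

$$H=C+y\,\xi+w\,\zeta,\qquad \ell=cy+\ell_0,\qquad Q=I_4(H)-\ell^2,\qquad u=\frac{\ell}{\lambda}.\tag{2.6}$$

Note that $Q$ is a polynomial. Subscripts $y$, $w$ denote partial derivatives, and a prime denotes the total derivative along a curve $w(y)$.

**Theorem 1.** *Let $w(y)$ satisfy $H\in\mathcal C$, $Q>0$, $w'>0$ and*

$$w''=-w'^2\,\frac{Q_w}{Q}.\tag{2.7}$$

*Let $D\psi=d\psi+j\,r\,dt$, and let $\alpha^I$ be constants with $\xi_I\alpha^I=c$ and $\zeta_I\alpha^I=0$. Then*

$$\begin{aligned}ds^2&=\lambda\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+\frac{\lambda}{Q}\,dy^2+\frac{Q}{\lambda}\,D\psi^2,\\ A^I&=-u\tilde H^I\,D\psi+c\,p^I\,r\,dt+\alpha^Id\psi,\\ z^i&=z^i(H),\qquad v=w',\qquad\sigma=0\end{aligned}\tag{2.8}$$

*solves the equations of motion of (2.1) and preserves four real supercharges.*

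The proof is in appendix A. The constant $j$ is the rotation parameter. The condition $\zeta_Ip^I=0$ says that the massive vector has no independent electric field on $AdS_2$.

### 2.3 Global solutions

By (2.5) we have $\langle\zeta,H\rangle=0$, so $\bar ZW_\zeta$ is real. In the Kähler gauge $Z>0$, equations (2.3) and (2.4) then give

$$Z_w=W_\zeta,\qquad Z_{ww}=-\frac{|DW_\zeta|^2}{Z}.\tag{2.9}$$

Since $Q=Z^4-\ell^2\le Z^4$, wherever $H\in\mathcal C$ and $Q>0$ we find

$$\partial_w^2\log Q\le-\frac{4Z^2}{Q}\big(W_\zeta^2+|DW_\zeta|^2\big)<0.\tag{2.10}$$

The last inequality is strict because $\zeta\ne0$. Thus (2.7) is the Euler–Lagrange equation of the convex functional $-\int\log(w'Q)\,dy$.

The $\psi$ circle closes where $Q=0$. If $w'$ is smooth and positive there, (2.7) also requires $Q_w=0$. This motivates three definitions.

- A **ridge** is a smooth curve $w_*(y)$, $y\in[y_1,y_2]$, on which $H\in\mathcal C$ and $Q_w=0$, and along which $Q$ is positive in the interior and has simple zeros at both ends.
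- The **region** $\Omega$ of the ridge consists of the points $(y,w)$, $y_1<y<y_2$, such that $Q>0$ on the vertical segment from $w_*(y)$ to $w$.
- A **monotone path** is a function $\gamma\in C^1[y_1,y_2]$ with $\gamma'>0$ and $\gamma(y_a)=w_a\equiv w_*(y_a)$, $a=1,2$, whose graph over $(y_1,y_2)$ lies in $\Omega$.

All three refer only to the polynomial $Q$.

**Theorem 2.** *Given a ridge, some monotone path solves (2.7) if and only if a monotone path exists. This solution is unique and is smooth on $[y_1,y_2]$.*

The proof is in appendix B. On a ridge $W_\zeta=0$, so (2.4) gives

$$w_*'=-\frac{\lambda_{yw}}{\lambda_{ww}}=v_*(z)\equiv-\frac{\mathrm{Re}\big(g^{i\bar k}D_iW_\xi\,D_{\bar k}\bar W_\zeta\big)}{|DW_\zeta|^2}.\tag{2.11}$$

If $v_*>0$ along the ridge, the ridge is itself a monotone path, and the solution exists.

### 2.4 Regularity and fluxes

At the poles, $u$ takes values $u_a=\pm1$, and $Q'=2\lambda(\lambda_y-cu_a)\neq0$. Let $\psi$ have period $2\pi\nu$. Then $(y,\psi)$ parametrize a spindle provided

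$$\nu(\lambda_y-cu)\big|_{y_1}=\frac1{n_1},\qquad \nu(\lambda_y-cu)\big|_{y_2}=-\frac1{n_2}.\tag{2.12}$$

Near a pole, $y-y_a$ is a smooth function of the squared distance, so the scalars and field strengths are smooth. The one-form $D\sigma=u\lambda_wD\psi$ is smooth because $\lambda_w$ vanishes at the poles.

The Killing spinors have chirality $u_a$ on $\Sigma$ at the poles. Their connection, $B=(c-u\lambda')D\psi$, has $\nu B_\psi=-u_1/n_1$ at $y_1$ and $\nu B_\psi=u_2/n_2$ at $y_2$. These are the conditions for smooth spinors, [2]. The twist is $u_1=u_2$ and the anti-twist is $u_1=-u_2$.

From (A.1), the magnetic and electric fluxes are

$$(\mathfrak n^I;\mathfrak q_I)=\frac1{2\pi}\int_\Sigma(F^I;G_I)=\nu\big(u_1\tilde H_1-u_2\tilde H_2\big),\tag{2.13}$$

where $\tilde H_a$ is the value at $y_a$. They obey $\zeta_I\mathfrak n^I=0$ and $\xi_I\mathfrak n^I=u_1/n_1+u_2/n_2$. The entropy is

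$$S_{\rm BH}=\frac{\pi\nu\,(y_2-y_1)}{2G_N}.\tag{2.14}$$

We next show that the fluxes can be prescribed. Set $X^I=2\bar ZL^I=\tilde H^I-iH^I$. In the models below, $X$ determines $H$. Let $\mathcal U$ be the set of $X$ with $H\in\mathcal C$, $\zeta_IX^I=0$ and $v_*>0$. It is an open cone in the hyperplane $\zeta_IX^I=0$. Write $\chi=1/n_1+1/n_2$.

**Proposition 3.** *For each compact $\mathcal K\subset\mathcal U$ there is $\eta_0>0$ with the following property. Suppose that $n_1$, $n_2$ and real vectors $\mathfrak n^I$, $p^I$ satisfy*

$$\xi_I\mathfrak n^I=\frac1{n_2}-\frac1{n_1},\qquad -\frac{\mathfrak n}{\chi}-ip\in\eta\,\mathcal K\quad\text{for some }0<\eta<\eta_0 .$$

*Then there is a regular anti-twist solution (2.8) with these data.*

*Proof.* Take $\ell_0=0$, $c>0$ and $C=\eta\hat C$, where $\hat C$ corresponds to a point $\hat X$ near $\mathcal K$. Then $\lambda_w=0$ at $y=w=0$.

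Put $y=\eta^2\hat y$. By homogeneity and the implicit function theorem, $\lambda_w=0$ defines a curve for $\hat y$ in any bounded range, once $\eta$ is small. On this curve $\eta^{-4}Q$ is analytic in $(\eta,\hat X,\hat y)$, and at $\eta=0$ it equals $\lambda(\hat C)^2-\hat y^2$. Hence for small $\eta$ there is a ridge with $u_1=-1$ and $u_2=1$, whose ends depend analytically on $(\eta,\hat X)$. By continuity $v_*>0$ along it, so Theorem 2 gives a solution.

Choose $\nu=\chi/(2c+\lambda_y|_{y_1}-\lambda_y|_{y_2})$. By (2.13), the quantity $(-\mathfrak n/\chi-ip)/\eta$ is an analytic function of $(\eta,\hat X)$ with values in the hyperplane. It does not depend on $n_1,n_2$, and it equals $\hat X$ at $\eta=0$. By the inverse function theorem and compactness, it takes every value in $\mathcal K$ when $\eta$ is small.

Finally, the choice of $\nu$ and the condition on $\xi_I\mathfrak n^I$ are two independent linear combinations of the equations (2.12). ∎

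## 3 D4-branes wrapped on $\Sigma\times\Sigma_{\mathfrak g}$

### 3.1 Matter coupled $F(4)$ gauged supergravity on a Riemann surface

Hosseini and Hristov, [8], reduced matter coupled $F(4)$ gauged supergravity on a surface of curvature $\kappa=\pm1$. In their units with $3m=1$, the result is (2.1) with

$$F=-iX^0\sqrt{X^1X^2},\qquad \xi_I=(0,1,1),\qquad \zeta_I=\big(\tfrac43,-s_2,-s_1\big),\qquad s_{1,2}=-\frac{\kappa\pm\mathtt z}{2}.\tag{3.1}$$

The truncation is consistent, so each solution (2.8) gives a bosonic solution in six dimensions. Supersymmetry below refers to the four-dimensional theory. An $AdS_4$ vacuum exists for $\kappa=-1$ with any $\mathtt z$, and for $\kappa=1$ with $|\mathtt z|>1$, [10]. We call these twists admissible. In each of them at least one $s_i$ is positive.

Write $X^I=\rho\,(S,T,T^{-1})$ with $\mathrm{Re}\,S>0$ and $T=|T|e^{i\omega}$, $|\omega|<\pi/2$. Then (2.2) gives

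$$p^I=-\mathrm{Im}\,X^I,\qquad H_I=\mathrm{Re}\Big(\rho,\ \frac{\rho S}{2T},\ \frac{\rho ST}{2}\Big),\qquad\lambda=|\rho|^2\,\mathrm{Re}\,S\,\cos^2\omega.$$

Substitution shows that

$$I_4=(2H_0H_1+p^0p^2)(2H_0H_2+p^0p^1)-(p^1H_1-p^2H_2)^2.\tag{3.2}$$

The polynomial $Q$ is therefore explicit, with $H_I=C_I+(\frac43w,\ y-s_2w,\ y-s_1w)$.

### 3.2 Rotating multi-charged solutions

On a ridge $X^0=\frac34(s_2X^1+s_1X^2)$, and $iF$ restricts to

$$f=\tfrac34\,(s_2X^1+s_1X^2)\sqrt{X^1X^2}.\tag{3.3}$$

The combinations $H_1+\frac34s_2H_0$ and $H_2+\frac34s_1H_0$ equal $y$ up to constants. They also equal $\mathrm{Re}\,\partial_1f$ and $\mathrm{Re}\,\partial_2f$, respectively.

We differentiate these relations along the ridge, where $p^I$ is constant. Set

$$\frac{dX^1}{dy}=|T|x_1,\qquad \frac{dX^2}{dy}=\frac{x_2}{|T|},\qquad b_1=\frac{s_1}{|T|},\qquad b_2=s_2|T|,\qquad e=4\cos^2\omega-3 .$$

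The result is

$$\frac{3\cos\omega}{16}\begin{pmatrix}3b_2-eb_1&3(b_1+b_2)\\3(b_1+b_2)&3b_1-eb_2\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}=\begin{pmatrix}|T|\\1/|T|\end{pmatrix}.$$

Also, $H_0=\mathrm{Re}\,\rho$ gives $\frac43w_*'=\frac12\cos\omega\,(x_1+x_2)$. Solving, we find

$$v_*=\frac{2\,\big(s_2|T|^2+s_1|T|^{-2}\big)}{3b_1^2+3b_2^2+(2+4\sin^2\omega)\,b_1b_2}.\tag{3.4}$$

The denominator is positive because $\sin^2\omega<1$. The condition $\mathrm{Re}\,S>0$ reads $s_2|T|^2+s_1>0$. Hence $\mathcal U$ consists of the pairs of nonzero $X^1,X^2$ with

$$X^1/X^2\notin\mathbb R_{<0},\qquad s_2|X^1|+s_1|X^2|>0,\qquad s_2|X^1|^2+s_1|X^2|^2>0.\tag{3.5}$$

Equation (3.4) explains the restriction found in [7]. By (2.7), a constant dilaton requires the solution to coincide with a straight ridge. For $\kappa=-1$ and $\mathtt z=1$ we have $s_1=0$, so $v_*=2/3$ identically and every ridge is straight. This is the $T^3$ truncation. For $s_1s_2\ne0$, the slope $v_*$ depends on the scalars.

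**Theorem 4.**

*(i) If $\kappa=-1$ and $|\mathtt z|\le1$, or if $\kappa=1$ and $|\mathtt z|>1$, every ridge carries exactly one solution. If $\kappa=-1$ and $|\mathtt z|>1$, a ridge carries a solution exactly when it admits a monotone path. The last inequality in (3.5), imposed along the ridge, is sufficient for this.*

*(ii) For every admissible twist there is a two-parameter family of smooth rotating solutions with horizon $S^2\times\Sigma_{\mathfrak g}$ and $\mathfrak n^I=0$.*

*(iii) Fix an admissible twist and integers $k_1,k_2$ with $k=k_1+k_2\neq0$. For every sufficiently large $n_1$ coprime to $k$, there is a two-parameter family of rotating anti-twist solutions with $n_2=n_1+k$ and quantized fluxes $\mathfrak n^i=-k_i/(n_1n_2)$, $i=1,2$.*

*Proof.* (i) By Theorem 2 it suffices to show that $v_*>0$ in the first two cases. If $s_1,s_2\ge0$, this is clear from (3.4). If $\kappa=1$, we may take $s_2>0>s_1$ by symmetry, and then $|s_1|>s_2$. The condition $\mathrm{Re}\,S>0$ gives $|T|^2>|s_1|/s_2>1$. Hence $s_2|T|^4+s_1>0$.

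(ii), (iii) Since one $s_i$ is positive, there are $\hat p^1,\hat p^2>0$ such that $-i\hat p$ satisfies (3.5). Let $\mathcal K\subset\mathcal U$ be a compact neighborhood of $-i\hat p$, and fix $\eta<\eta_0$. In (ii) we have $\mathfrak n=0$. In (iii), $-\mathfrak n^i/\chi=k_i/(n_1+n_2)$ tends to zero as $n_1$ grows. In both cases Proposition 3 applies for $(p^1,p^2)$ in an open neighborhood of $\eta\hat p$, and there $j=p^1+p^2\neq0$. ∎

In (iii) the two fluxes may have opposite signs. This cannot happen in the static case $p=0$. There $X^1$ and $X^2$ are real, nonzero and of the same sign, so (2.13) gives $\mathfrak n^1\mathfrak n^2>0$ for the anti-twist. The rotating solutions therefore occupy additional flux sectors.

## 4 M5-branes wrapped on $\Sigma_{\mathfrak g}$ and a circle bundle over $\Sigma$

M5-branes on $\Sigma_{\mathfrak g}$, with any of the twists of [24], admit a consistent truncation to five-dimensional $\mathcal N=2$ supergravity with two vector multiplets and the universal hypermultiplet, [9]. Its data are listed in section 3 of [11]. When the two charged hyperscalars vanish, the Killing vectors shift one axion, and the moment map has the form $\xi_A+v\zeta_A$, $A=1,2,3$.

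Reduction on a circle, [25], gives (2.1) with the STU prepotential $F\propto X^1X^2X^3/X^0$ and $\xi_0=\zeta_0=0$. Here $A^0$ is the Kaluza–Klein vector, and $\mathrm{Im}(X^A/X^0)$ is proportional to the five-dimensional section $h^A$. Theorems 1 and 2 apply without change.

It remains to check that $\mathcal U$ is not empty. At the $AdS_5$ vacuum we have $\zeta_Ah^A=0$ and $\xi_A+v_0\zeta_A\propto h_A$, with $v_0>0$. Take $X^A/X^0$ purely imaginary and proportional to this $h^A$. Then

$$W_\zeta=0,\qquad D_AW_\zeta\propto\zeta_A,\qquad D_A(W_\xi+v_0W_\zeta)\propto h_A .$$

The last two covectors are orthogonal, since $g^{A\bar B}h_B\propto h^A$. Equation (2.11) then gives $v_*=v_0>0$.

Thus $\mathcal U$ contains points with $X^0$ real and $X^A$ imaginary. Near them, Proposition 3 gives rotating solutions with $\mathfrak n^0\ne0$ and $p$ in an open subset of the three-dimensional space $\zeta_Ip^I=0$. As in Theorem 4, we can take either $n_1=n_2=1$ with $\mathfrak n^A=0$, or spindles with large $n_1$ and quantized $\mathfrak n^A$.

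The vector $A^0$ does not enter the gauging, so the period of the circle can be chosen to quantize $\mathfrak n^0$. The horizon is then $M_3\times\Sigma_{\mathfrak g}$, where $M_3$ is a circle bundle over $\Sigma$. In particular, for $n_1=n_2=1$ and unit Chern number, we obtain smooth rotating $S^3\times\Sigma_{\mathfrak g}$ horizons for each of these twists, with scalars away from their vacuum values.

## 5 Gravitational blocks

We define the angular momentum through the Noether charge of $k=\nu\partial_\psi$,

$$J=-\frac1{2\pi}\int_\Sigma\Big(*dk^\flat+2\,(i_kA^I)\,G_I\Big),\tag{5.1}$$

in the gauge where $i_kA^I$ takes opposite values at the two poles.

To evaluate it, let $Y=-u\tilde H$ and $\Delta y=y_2-y_1$. On $\Sigma$ we have $(F^I;G_I)=dY\wedge d\psi$ and $A_\psi^I=Y^I-\frac12(Y_1+Y_2)^I$. Equation (A.2) gives $\langle Y',Y\rangle=ju^2$. Integration by parts then yields

$$2\int A_\psi^I\,dY_I=j\int u^2dy-\langle Y_2,Y_1\rangle .$$

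The pull-back of $*dk^\flat$ is $\nu j(1-u^2)\,dy\wedge d\psi$. The integrals of $u^2$ cancel, leaving

$$J=\nu^2\big(u_1u_2\langle\tilde H_2,\tilde H_1\rangle-j\,\Delta y\big).\tag{5.2}$$

Let $F^{(1)}=F$ and $F^{(-1)}(X)=\overline{F(\bar X)}$. The entropy function obtained by gluing blocks, [20, 5, 10, 21], reads in our conventions

$$\mathcal S(\varphi,\epsilon)=-\frac{i\pi}{8G_N}\left[\frac{F^{(u_1)}(\varphi+\epsilon\mathfrak n)-F^{(u_2)}(\varphi-\epsilon\mathfrak n)}{\epsilon}-2\varphi^I\mathfrak q_I-2\epsilon J\right].\tag{5.3}$$

Its variables obey

$$\zeta_I\varphi^I=0,\qquad \xi_I\varphi^I-\epsilon\,d=2,\qquad d\equiv\frac{u_1}{n_1}-\frac{u_2}{n_2}.\tag{5.4}$$

**Theorem 5.** *For every solution of Theorem 2 that satisfies (2.12), set $\Phi_a=u_a\tilde H_a-iH_a$. Then*

$$\epsilon=\frac{c+ij}{\nu},\qquad \varphi^I=(c+ij)\,(\Phi_1^I+\Phi_2^I)$$

*is a critical point of (5.3) subject to (5.4), and the critical value is $S_{\rm BH}$.*

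*Proof.* By (2.13), $\varphi\pm\epsilon\mathfrak n=2\nu\epsilon\,\Phi_{1,2}$. By (2.12),

$$\xi_I\Phi_1^I=c-ij+\frac{u_1}{\nu n_1},\qquad \xi_I\Phi_2^I=c-ij-\frac{u_2}{\nu n_2}.$$

Together with $\zeta_I\Phi_a^I=0$, these give (5.4).

By (2.2), the lower components of $\Phi_a$ are the gradient of $F^{(u_a)}$ at its upper components. Using homogeneity and $H_2-H_1=\Delta y\,\xi+\Delta w\,\zeta$, we find

$$\frac{\partial\mathcal S}{\partial\varphi^I}=\frac{\pi\nu}{4G_N}\big(\Delta y\,\xi_I+\Delta w\,\zeta_I\big),\qquad \frac{\partial\mathcal S}{\partial\epsilon}=-\frac{i\pi}{4G_N}\big(\nu^2\langle\Phi_2,\Phi_1\rangle-J\big).$$

The pairings that enter the second expression are

$$\langle H_2,H_1\rangle=j\Delta y,\qquad \langle H_2,\tilde H_1\rangle=(2\lambda+\Delta y\,\lambda_y)\big|_{y_1},\qquad \langle H_1,\tilde H_2\rangle=(2\lambda-\Delta y\,\lambda_y)\big|_{y_2}.$$

With $u\lambda=\ell$, (2.12) and (5.2), they give $\nu^2\langle\Phi_2,\Phi_1\rangle=J-i\nu\,d\,\Delta y$.

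Hence $\partial_\epsilon\mathcal S=-\mu d$, where $\mu=\pi\nu\Delta y/(4G_N)$. The gradient of $\mathcal S$ is therefore a combination of the gradients of the constraints, with multiplier $\mu$ for the second one. Since $\mathcal S$ is homogeneous of degree one, $\mathcal S=2\mu=S_{\rm BH}$. ∎

For D4-branes, $F^{(u)}=-iuf$ on the constraint surface, with $f$ given in (3.3). At $p=0$ the charges $\mathfrak q_I$ and $J$ vanish, and (5.3) reduces to the static entropy function of [10]. At $\mathtt z=1$, Theorem 5 supplies the extremization left open in [7].

## 6 Conclusions

We have constructed rotating, dyonic horizons for D4-branes and M5-branes with a general twist on the Riemann surface. Their existence is decided by the polynomial $Q$, and their entropy agrees with the gravitational blocks.

Several questions remain. We have not shown that every supersymmetric horizon of (2.1) has the form (2.8), so uniqueness holds within this class. Theorem 2 covers both the twist and the anti-twist on $\Sigma$, with no smallness assumption, but the families with prescribed fluxes come from small anti-twist horizons. It would be useful to determine the full range of charges. We have also not addressed the uplift of the D4-brane solutions to ten dimensions, or the complete black holes.

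## Appendix A. Supersymmetry and the equations of motion

We prove Theorem 1. We work in the gauge $Z>0$ and write $W=W_1+iW_2$, $u=\cos\theta$ and $h=\sqrt{Q/\lambda}=Z\sin\theta$. Since $H'=P$, equations (2.3) and (2.5) give

$$Z'=W_1,\qquad W_2=-\frac{j}{2Z},\qquad \mathcal A_y=\frac{W_2}{Z},\qquad g_{i\bar k}\,\bar z^{k\,\prime}=-\frac{D_iW}{Z}.$$

Here $\mathcal A$ is the Kähler connection, with $DZ=dZ+i\mathcal AZ$. The frame is

$$e^0=Zr\,dt,\qquad e^1=Z\,dr/r,\qquad e^2=dy/h,\qquad e^3=h\,D\psi .$$

With orientation $e^{0123}$, we have $*e^{01}=-e^{23}$ and $*e^3=-e^{012}$.

### A.1 The gauge fields

Consider the symplectic vector of two-forms

$$\mathbb F=-d\big(u\tilde H\,D\psi\big)+(cH-\ell P)\,dr\wedge dt.\tag{A.1}$$

Its upper components are $dA^I$. By (2.2), $\tilde H'-iP$ lies in the span of $\mathcal V$ and $D_i\mathcal V$. Therefore

$$\langle\tilde H,\mathcal V\rangle=iZ,\qquad\langle\tilde H,D_i\mathcal V\rangle=0,\qquad\langle\tilde H',\mathcal V\rangle=iW,\qquad\langle\tilde H',D_i\mathcal V\rangle=iD_iW.\tag{A.2}$$

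Using $dr\wedge dt=-e^{01}/\lambda$ and $Zu'=c/Z-2uW_1$, we obtain

$$\begin{aligned}\mathcal T&\equiv\langle\mathbb F,\mathcal V\rangle=\Big(u\bar W-\frac cZ\Big)(e^{01}+ie^{23}),\\ \mathcal T_i&\equiv\langle\mathbb F,D_i\mathcal V\rangle=u\,D_iW\,(e^{01}-ie^{23}).\end{aligned}\tag{A.3}$$

So $*\mathcal T=i\mathcal T$ and $*\mathcal T_i=-i\mathcal T_i$. These relations say that the lower components of $\mathbb F$ are $G_I$.

The Maxwell equations are $dG_I=2v^2\zeta_I*D\sigma$. From (A.1), $d\mathbb F=-\ell v'\zeta\,dy\wedge dr\wedge dt$. From (2.8),

$$D\sigma=2W_\zeta\cot\theta\;e^3,\qquad *D\sigma=\frac{\ell Q_w}{2Q}\,dy\wedge dr\wedge dt .$$

The Maxwell equations thus follow from (2.7).

### A.2 The Killing spinors

Only one component of the moment map is nonzero, so the supersymmetry conditions of [22] can be written for one Dirac spinor. For real scalars, compare (2.6) of [10]. We use

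$$\gamma_5=-i\gamma^{0123},\qquad P_\pm=\tfrac12(1\pm\gamma_5),\qquad \hat W=WP_++\bar WP_-,\qquad B=\xi_IA^I-vD\sigma,$$

and $\gamma\cdot\mathcal T=\gamma^{\mu\nu}\mathcal T_{\mu\nu}$. The conditions are

$$\Big[\nabla_\mu-\tfrac i2\mathcal A_\mu\gamma_5-\tfrac i2B_\mu+\tfrac12\gamma_\mu\hat W+\tfrac18\,\gamma\cdot(\mathcal T-\bar{\mathcal T})\,\gamma_\mu\Big]\varepsilon=0,\tag{A.4}$$

$$\begin{aligned}g_{i\bar k}\gamma^\mu\partial_\mu\bar z^{k}\,P_-\varepsilon&=\big(D_iW-\tfrac14\gamma\cdot\mathcal T_i\big)P_+\varepsilon,\\ g_{i\bar k}\gamma^\mu\partial_\mu z^i\,P_+\varepsilon&=\big(D_{\bar k}\bar W+\tfrac14\gamma\cdot\bar{\mathcal T}_{\bar k}\big)P_-\varepsilon,\end{aligned}\tag{A.5}$$

$$\Big[\gamma^\mu\Big(\frac{\partial_\mu v}{2v}-ivD_\mu\sigma\Big)-2v\hat W_\zeta\Big]\varepsilon=0.\tag{A.6}$$

Define $\Gamma=\gamma^{01}$ and $\tau=-i\gamma^{23}$, so that $\gamma_5=\Gamma\tau$ and $\gamma^3=i\gamma^2\tau$. Let $\nabla^{(2)}_\alpha$, $\alpha=0,1$, be the spinor derivative on $AdS_2$ in the frame $e^0,e^1$. Let $\varepsilon_0$ be independent of $y$ and $\psi$, with

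$$\tau\varepsilon_0=\varepsilon_0,\qquad\nabla^{(2)}_\alpha\varepsilon_0=\frac1{2Z}\gamma_\alpha\varepsilon_0 .$$

These are the Killing spinors of $AdS_2$, and they form a space of complex dimension two. We claim that

$$\varepsilon=Z^{1/2}\,e^{-i\delta\Gamma/2}\,e^{i\theta\gamma^3/2}\,\varepsilon_0,\qquad e^{i\delta}=-c+ij,$$

solves (A.4)–(A.6). By construction it obeys

$$(1+\sin\theta\,\gamma^2)\varepsilon=u\tau\varepsilon,\qquad \nabla^{(2)}_\alpha\varepsilon=\frac1{2Z}\gamma_\alpha(-c+ij\Gamma)\tau\varepsilon.\tag{A.7}$$

**Gaugini and hyperini.** By (A.3), the two equations (A.5) are multiples of the $P_+$ and $P_-$ projections of the first relation in (A.7). By the same relation, (A.6) becomes

$$\frac{hv'}{2v}+\frac{2vW_\zeta}{\sin\theta}=0 .$$

Since $Q_w=4Z^3W_\zeta$, this is (2.7).

**Gravitini.** The spin connection is

$$\begin{gathered}\omega_{01}=-\frac{e^0}{Z}-W_2\sin\theta\,e^3,\qquad \omega_{02}=-W_1\sin\theta\,e^0,\qquad\omega_{12}=W_1\sin\theta\,e^1,\\ \omega_{30}=W_2\sin\theta\,e^1,\qquad\omega_{31}=-W_2\sin\theta\,e^0,\qquad\omega_{32}=h'e^3.\end{gathered}$$

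On spinors independent of $\psi$, this gives

$$\nabla_\alpha=\nabla_\alpha^{(2)}+\tfrac12\sin\theta\,\gamma_\alpha\gamma^2\hat W,\qquad\nabla_2=h\partial_y,\qquad\nabla_3=-\tfrac12\big(W_2\sin\theta\,\Gamma+ih'\tau\big).$$

The flux term in (A.4) equals $-\frac12\gamma_\mu M$ for $\mu=0,1$ and $+\frac12\gamma_\mu M$ for $\mu=2,3$, where

$$M=\Big(uW_1-\frac cZ\Big)\tau-iuW_2\Gamma .$$

Set $\Theta=h\theta'=2uW_1-c/Z$. Then $B=-Z\Theta\,D\psi$ and $h'=W_1\sin\theta+\Theta\cot\theta$. The first relation in (A.7) implies

$$\big[(1+\sin\theta\,\gamma^2)\hat W-M\big]\varepsilon=\frac1Z(c-ij\Gamma)\tau\varepsilon,\tag{A.8}$$

$$\gamma^2(\hat W+M)\varepsilon=\big(iW_2\sin\theta\,\gamma_5-W_1\sin\theta+\Theta\gamma^2\tau\big)\varepsilon.\tag{A.9}$$

For $\mu=0,1$, the contribution of (A.8) cancels $\nabla^{(2)}_\alpha\varepsilon$ in (A.7).

For $\mu=2$, the contribution of (A.9) cancels the Kähler connection term together with $\nabla_2\varepsilon=\frac12(W_1\sin\theta-\Theta\gamma^2\tau)\varepsilon$.

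For $\mu=3$, multiply (A.9) by $-i\tau$. The terms containing $W_2$ cancel, and the remainder of (A.4) is

$$\tfrac i2\big(W_1\sin\theta+\Theta\cot\theta-h'\big)\tau\varepsilon=0 .$$

**The remaining field equations.** At any point, $\varepsilon_0$ can be chosen so that $\bar\varepsilon\gamma_5\varepsilon\ne0$. The Killing vector bilinear is then timelike there. For a configuration with such a Killing spinor, the Maxwell equations and Bianchi identities imply all other equations of motion, [26]. ∎

## Appendix B. Proof of Theorem 2

A monotone path that solves (2.7) is in particular a monotone path, so necessity is immediate. For the converse, let $\gamma$ be a monotone path and put $\beta=Q_w/Q$. With $v=w'$, equation (2.7) takes the two forms

$$\Big(\frac1v\Big)'=\beta,\qquad\frac{d\log v}{dw}=-\beta.\tag{B.1}$$

**The region.** The set $\Omega$ is open. On it $H\in\mathcal C$, because $I_4\ge Q>0$ on the defining segments. By (2.10), $\beta$ is strictly decreasing in $w$ and vanishes on the ridge.

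By (2.9), the positive function $Z$ is concave in $w$, with a nondegenerate maximum on the compact ridge. Hence the values of $w$ in $\Omega$ lie in an interval of finite length $\Delta$. Since $Q=Q_w=0$ and $Q_{ww}<0$ at $(y_a,w_a)$, the vertical slices of $\Omega$ shrink to $w_a$ as $y\to y_a$.

**Step 1: solutions near a pole.** Put $y=y_a+x$ and $w=w_a+xU$. As polynomials in $(x,U)$, both $Q$ and $Q_w$ are divisible by $x$. Moreover $Q/x=Q_y(y_a,w_a)+O(x)$, with $Q_y(y_a,w_a)\neq0$. So $\beta$ is a smooth function of $(x,U)$ for small $x$ and bounded $U$.

At $y_1$, equation (2.7) with $v(y_1)=v_1>0$ becomes

$$v(x)=v_1-\int_0^xv^2\,\beta(x',U(x'))\,dx',\qquad U(x)=\int_0^1v(sx)\,ds .$$

On a short interval this is a contraction in the supremum norm. It has a unique solution, which depends continuously on $v_1$.

If $v\in C^n$, then $U\in C^n$, and so $v\in C^{n+1}$. Thus any solution that is $C^1$ up to a pole is smooth there.

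We extend each solution to the maximal interval $[y_1,y_b)$ on which it stays in $\Omega$ with $0<v<\infty$.

**Step 2: a solution with bounded slope.** Choose constants with $0<\mu_-\le\gamma'\le\mu_+$. By Step 1, $|\beta(y,\gamma(y))|\le b$ for some constant $b$. Let $E=e^{b\Delta}$. Monotonicity of $\beta$ and (B.1) give

$$\frac{d\log v}{dw}\ge-b\quad\text{where }w\ge\gamma,\qquad\frac{d\log v}{dw}\le b\quad\text{where }w\le\gamma.\tag{B.2}$$

Call $v_1$ *high* if at some point $w>\gamma$ and $v>E\mu_+$. Call it *low* if at some point $w<\gamma$ and $v<\mu_-/E$.

After a high point, (B.2) keeps $v>\mu_+$, so $w-\gamma$ stays positive and increases. After a low point, $v<\mu_-$ and $\gamma-w$ stays positive and increases. The two sets are therefore disjoint. They are open by continuous dependence. They contain all $v_1>E\mu_+$ and all $v_1<\mu_-/E$, respectively. Since $(0,\infty)$ is connected, some $v_1$ is neither high nor low.

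For this value we claim

$$\mu_-/E\le v\le E\mu_+\quad\text{on }[y_1,y_b).\tag{B.3}$$

Suppose $v>E\mu_+$ at some point. Then $w\le\gamma$ there, because $v_1$ is not high. Going backwards, (B.2) keeps $v>\mu_+$, so $\gamma-w$ grows. This contradicts $w(y_1)=\gamma(y_1)$.

Suppose instead $v<\mu_-/E$ at some point. Then $w\ge\gamma$ there. Going backwards, $v<\mu_-$ and $w-\gamma$ grows, which gives the same contradiction.

**Step 3: this solution reaches $y_2$.** Suppose $y_b<y_2$. By (B.3), $w$ has a limit $w_b$, and maximality implies $(y_b,w_b)\notin\Omega$.

We must have $Q(y_b,w_b)=0$. Otherwise concavity of $\log Q$ would bound $Q$ from below on the vertical segments joining the solution to the ridge, and the limit point would lie in $\Omega$. In particular $w_b\neq w_*(y_b)$.

Define a straight line through $(y_b,w_b)$ by

$$l(y)=\begin{cases}w_b,&w_b<w_*(y_b),\\ w_b-E\mu_+(y_b-y),&w_b>w_*(y_b).\end{cases}$$

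For $y$ slightly below $y_b$, the line lies between the solution and the ridge, by (B.3). So it lies in $\Omega$, and $|\beta(y,w(y))|\ge|\beta(y,l(y))|$. Concavity gives

$$|\beta(y,l(y))|\ge\frac{\log Q(y,w_*(y))-\log Q(y,l(y))}{\Delta}\longrightarrow\infty\qquad(y\to y_b).$$

But $\beta(y,l(y))$ is a rational function of $y$, so it has a pole at $y_b$. Along the solution, $\beta$ thus has a fixed sign near $y_b$ and is not integrable. By (B.1), this contradicts (B.3).

**Step 4: regularity at $y_2$.** The slices of $\Omega$ shrink, so $w\to w_2$. By (B.3), $(w-w_2)/(y-y_2)$ is bounded. Step 1 then shows that $\beta$ is bounded near $y_2$. Hence $v$ has a limit, which is positive and finite by (B.3). The solution is $C^1$ up to $y_2$ and therefore smooth.

**Step 5: uniqueness.** For two solutions $w$ and $\tilde w$, equation (B.1) gives

$$0=\Big[(w-\tilde w)\Big(\frac1v-\frac1{\tilde v}\Big)\Big]_{y_1}^{y_2}=\int_{y_1}^{y_2}\Big[-\frac{(v-\tilde v)^2}{v\tilde v}+(w-\tilde w)(\beta-\tilde\beta)\Big]dy .$$

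Both terms in the integrand are nonpositive. Hence $v=\tilde v$ and $w=\tilde w$. ∎
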